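\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newcommand{\action}{\curvearrowright}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ezero}{\mathbb{E}_0}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{Recurrence and invariant measures beyond local compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the theorem of Inselmann--Miller, that recurrence conditions do not yield invariant probability measures, from locally compact Polish groups to isometry groups of locally compact separable metric spaces: it holds for all closed subgroups of such a group if and only if the group does not involve $S_\infty$. We also prove it for all locally SIN Polish groups, and so for all abelian, tsi, and separable Banach--Lie groups, when the cocycle is continuous along orbits. It fails for a cli group with the constant cocycle, and for a tsi group with a Borel cocycle.
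\end{abstract}

\maketitle

Suppose that $G$ is a Polish group, $X$ is a standard Borel space, and $G \action X$ is Borel. A set $A \subseteq X$ is \emph{$\sigma$-complete} if countably many of its translates cover $X$. Set $\Delta(A) = \{g \in G \mid A \cap gA \neq \emptyset\}$. Following \cite{IM21}, an upward-closed family $\calF$ of subsets of $G$ is in the \emph{recurrence spectrum} of the action if every smooth Borel equivalence relation with invariant classes has a class $C$ such that $\Delta(A) \in \calF$ for all Borel sets $A \subseteq C$ that are $\sigma$-complete in $C$.

A \emph{cocycle} is a function $\rho \colon G \times X \to (0,\infty)$ satisfying $\rho(gh,x) = \rho(g,hx)\rho(h,x)$. Each Borel cocycle induces an action on Borel measures, given by $T_g \mu = g_*(\rho(g,\cdot)\mu)$. The fixed points of this action are the \emph{$\rho$-invariant} measures. We say that a set is \emph{$\rho$-negligible} if it is null for all $\rho$-invariant probability measures, and \emph{negligible} if this holds for $\rho = 1$.

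Building on the generic compressibility theorem of Kechris--Miller \cite[Theorem 13.1]{KM04}, Inselmann--Miller showed that if $G$ is locally compact and every orbit is $\rho$-negligible, then the action has the same recurrence spectrum as its restriction to some $\rho$-negligible invariant Borel set (see \cite[Theorem 4.7]{IM21}). Their proof uses countable complete sections and an invariant ergodic decomposition. Neither need exist for other Polish groups. For instance, Kolmogorov observed that all non-atomic Bernoulli measures on $2^\N$ concentrate on a single orbit of the group $S_\infty$ of permutations of $\N$ (see \cite{Buf14}).

Here we ask whether local compactness can be removed. An \emph{lc-isometry group} is a Polish group isomorphic to a closed group of isometries of a locally compact separable metric space. This class contains the locally compact and the non-archimedean Polish groups, and is closed under countable products and closed subgroups (see \cite{GK03,KS11}). A Polish group \emph{involves} $S_\infty$ if one of its closed subgroups has a continuous homomorphism onto $S_\infty$. It is \emph{cli} if it has a compatible complete left-invariant metric, and \emph{tsi} if it has a compatible two-sided-invariant metric. It is \emph{locally SIN} if there is an identity neighborhood $V$ such that $\bigcap_{v \in V} v^{-1}Wv$ is an identity neighborhood whenever $W$ is. Locally compact, tsi, and Banach--Lie groups are locally SIN.

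In \S\ref{s:thin}, we give a criterion for generic compressibility that applies to all Polish groups.

In \S\ref{s:sin}, we prove the Inselmann--Miller theorem for locally SIN groups and cocycles that are continuous in the group variable, and in particular for invariant measures (Theorem \ref{t:sin}).

In \S\ref{s:isometry} and \S\ref{s:almost}, we prove it for arbitrary Borel cocycles and all lc-isometry groups that do not involve $S_\infty$ (Theorem \ref{t:isometry}). These include the closed subgroups of countable products of locally compact Polish groups, the non-archimedean cli groups, and some groups that are not cli, such as the automorphism group of Knight's model (see \cite{All23}). The main step is to show that almost invariant sets agree almost everywhere with invariant ones. For this, we build a closure operator from conditional expectations and apply an argument of Allison \cite{All23}.

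In \S\ref{s:symmetric}, we show that this result is optimal: the theorem holds for all closed subgroups of an lc-isometry group exactly when the group does not involve $S_\infty$ (Theorem \ref{t:dichotomy}). The reason is that a theorem of Ackerman--Freer--Patel \cite{AFP17} can be recast as saying that, for $S_\infty$, the existence of an invariant probability measure is itself a recurrence condition.

In \S\ref{s:examples}, we show that Theorem \ref{t:sin} extends neither to cli groups nor to arbitrary Borel cocycles. As cli groups do not involve $S_\infty$, the above characterization is therefore false for Polish groups in general. We do not obtain a characterization in that generality.

\section{Thin components} \label{s:thin}

Throughout, measures are Borel, $G$ is a Polish group, and $\Gamma$ is a countable dense subgroup of $G$. A measure is \emph{$(\Gamma,\rho)$-invariant} if it is fixed by $T_\gamma$ for all $\gamma \in \Gamma$. Every Borel action of $G$ on a standard Borel space is continuous for some Polish topology with the same Borel sets (see \cite[Theorem 5.2.1]{BK96}).

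Suppose that $X$ is a Polish space and $G \action X$ is continuous. Fix a basis $(U_n)_{n \in \N}$ for $X$ and a basis $(V_k)_{k \in \N}$ of open identity neighborhoods in $G$. The \emph{component} of $x$ is the set $[x] = \{y \in X \mid \overline{Gy} = \overline{Gx}\}$. It is determined by $\{n \in \N \mid x \in GU_n\}$, it is $G_\delta$, and the action on it is minimal. There is a Borel function selecting a point from each component (see \cite{Sri79}). The usual induction on Borel sets shows that $\{x \in X \mid A \text{ is non-meager in } U \cap [x]\}$ is Borel whenever $A$ is Borel and $U$ is open.

We say that a set is \emph{large} if it is comeager in every component. If $A$ is Borel, then its Vaught transform $A^* = \{x \in X \mid gx \in A \text{ for comeagerly many } g\}$ is an invariant Borel subset of $GA$. By the Kuratowski--Ulam theorem, it is comeager in each component in which $A$ is.

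For $S \subseteq G$, let $\calF_S$ be the family of subsets of $G$ that meet $S$. We will use the following consequence of \cite[Propositions 1.5 and 3.1]{IM21}.

\begin{theorem}[Inselmann--Miller] \label{t:IM}
Suppose that $X$ is a Polish space and $G \action X$ is continuous.
\begin{enumerate}
\item If $B$ is a large invariant Borel set, then an upward-closed family $\calF$ is in the recurrence spectrum of $G \action B$ if and only if there is a component $C$ such that $\Delta(U) \in \calF$ for all non-empty relatively open $U \subseteq C$. In particular, $G \action B$ and $G \action X$ have the same recurrence spectrum.
\item The family $\calF_S$ is in the recurrence spectrum of $G \action X$ if and only if every $\sigma$-complete Borel set $A$ meets $SA$.
\end{enumerate}
\end{theorem}

We need the ergodic decomposition theorem only for countable groups (see \cite[Theorem 5.2]{GS00}).

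\begin{theorem}[Ditzen, Greschonig--Schmidt] \label{t:GS}
Suppose that $\rho$ is a Borel cocycle for a Borel action of a countable group on a standard Borel space $X$, and there is a $\rho$-invariant probability measure. Then there is an invariant Borel function $\phi$ from $X$ to the $\rho$-invariant probability measures such that, for every such measure $\mu$ and bounded Borel function $f$, the function $x \mapsto \int f \, d\phi(x)$ is a $\mu$-conditional expectation of $f$ given the invariant Borel sets.
\end{theorem}

Given a set $M$ of probability measures on $X$, we say that a component $C$ is \emph{$M$-thin} if there are an open identity neighborhood $V$ and an open set $U$ meeting $C$ with the following property. For all $\epsilon > 0$, every open subset of $U$ meeting $C$ has an open subset $O$ meeting $C$ such that $\mu(VO) \le \epsilon$ for all $\mu \in M$ concentrating on $C$.

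\begin{proposition} \label{p:thin}
Suppose that $X$ is a Polish space, $G \action X$ is continuous, $M$ is an analytic set of $\Gamma$-quasi-invariant probability measures, each concentrating on a component, and $X'$ is a Borel union of $M$-thin components. Then there is an invariant Borel set $B \subseteq X'$ that is comeager in every component contained in $X'$ and null for every measure in $M$.
\end{proposition}

\begin{proof}
Let $R_{k,n,j}$ be the co-analytic set of $x \in GU_n$ such that $\mu(V_kU_n) \le 2^{-j}$ for all $\mu \in M$ concentrating on $[x]$. Set $I_m(x) = \{i \in \N \mid U_i \subseteq U_m \text{ and } x \in GU_i\}$. For each $x \in X'$, there are $k, m \in \N$ such that
\[
x \in GU_m \quad \text{and} \quad \forall i \in I_m(x) \ \forall j \in \N \ \exists n \in \N \ (U_n \subseteq U_i \text{ and } x \in R_{k,n,i+j}).
\]
This condition is co-analytic. By number uniformization (see \cite[Theorem 35.1]{Kec95}), we can choose $k$ and $m$, and then the witnesses $n = n_{i,j}$, as Borel functions of $x \in X'$. By composing with a Borel selector, we can make them constant on components. Define
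\[
D = \{x \in X' \mid \forall j \in \N \ \exists i \in I_{m(x)}(x) \ x \in U_{n_{i,j}(x)}\}.
\]
If $C \subseteq X'$ is a component, then $D$ is comeager in $U_m \cap C$, so $\Gamma D$ is comeager in $C$. If $\mu \in M$ concentrates on $C$, then $\mu(V_k(D \cap C)) \le \sum_i 2^{-i-j}$ for all $j$, so $G(D \cap C) = \Gamma V_k(D \cap C)$ is $\mu$-null. Hence $B = (\Gamma D)^*$ is as desired.
\end{proof}

Let $X_0$ denote the union of the orbits that are comeager in their components. The argument below is based on Rosendal's criterion for the existence of a comeager orbit (see \cite{BMT17}).

\begin{proposition} \label{p:single}
Suppose that $X$ is a Polish space and $G \action X$ is continuous. Then $X_0$ is Borel, and every component disjoint from $X_0$ is $\{\mu\}$-thin for every probability measure $\mu$.
\end{proposition}

\begin{proof}
We first check that $x \in X_0$ if and only if every $V_kx$ is somewhere dense in $[x]$. The condition is necessary, as countably many translates of $V_kx$ cover $Gx$. If it holds, then $\{g \in G \mid gx \in O\}$ is dense and open for every dense open $O \subseteq [x]$. So $Gx$ meets every comeager subset of $[x]$, thus it is non-meager, and therefore comeager by minimality. The condition says that for all $k$ there exists $m$ such that $x \in GU_m$ and $x \in V_k^{-1}U_i$ for all $i \in I_m(x)$, so it is Borel.

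Now work within a component disjoint from $X_0$. Say that a non-empty open set $U$ is \emph{$V$-transitive} if $VO_0 \cap O_1 \neq \emptyset$ for all non-empty open $O_0, O_1 \subseteq U$. In this case each $V^{-1}O_1$ is dense in $U$, so $Vx$ is dense in $U$ for comeagerly many $x \in U$. By the first paragraph, there must be $k \in \N$ and a non-empty open set $U$ with no $V_k$-transitive subset. Fix an open identity neighborhood $W$ with $W^{-1}W \subseteq V_k$. Every non-empty open $U' \subseteq U$ then has non-empty open subsets $O_0, O_1$ with $WO_0 \cap WO_1 = \emptyset$. One of them satisfies $\mu(WO_i) \le \mu(WU')/2$, and it only remains to iterate.
\end{proof}

\section{Locally SIN groups} \label{s:sin}

We say that a cocycle $\rho$ is \emph{continuous-in-$G$} if $g \mapsto \rho(g,x)$ is continuous for all $x$.

\begin{proposition} \label{p:continuous}
Suppose that $X$ is a Polish space, $G \action X$ is continuous, and $\rho$ is a continuous-in-$G$ Borel cocycle. Then there is a large invariant Borel set $X_1$ such that $\rho$ is continuous on $G \times (X_1 \cap C)$ for every component $C$.
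\end{proposition}

\begin{proof}
Consider the sets $A = \{x \in X \mid \rho(V \times \{x\}) \subseteq J\}$, where $V$ ranges over a countable basis for $G$ and $J$ over closed rational intervals. They are Borel, as $V$ can be replaced with $V \cap \Gamma$. Let $A'$ be the Borel set of $x$ such that $A$ is comeager in a neighborhood of $x$ in $[x]$, and let $D$ be the complement of the union of the sets $A \mathbin{\triangle} A'$. Then $D$ is large, and each $A$ is relatively open in $D \cap C$, so $\rho$ is continuous on $G \times (D \cap C)$.

Set $X_1 = D^*$. If $(g_n,x_n) \to (g,x)$ in $G \times (X_1 \cap C)$, then some $h \in G$ sends $x$ and every $x_n$ into $D$. So $\rho(g_n,x_n) = \rho(g_nh^{-1},hx_n)/\rho(h^{-1},hx_n)$ converges to $\rho(g,x)$.
\end{proof}

We will now show that, for locally SIN groups, a failure of thinness produces compact pieces of an orbit, on which a limit of measures retains positive mass.

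\begin{theorem} \label{t:sin}
Suppose that $G$ is a locally SIN Polish group, $X$ is a standard Borel space, $G \action X$ is Borel, and $\rho$ is a continuous-in-$G$ Borel cocycle for which every orbit is $\rho$-negligible. Then there is a $\rho$-negligible invariant Borel set $B$ such that $G \action B$ and $G \action X$ have the same recurrence spectrum. If $X$ is Polish and the action is continuous, then $B$ can be taken to be large.
\end{theorem}

\begin{proof}
By Theorem \ref{t:IM}, it is enough to prove the last statement. Fix $X_1$ as in Proposition \ref{p:continuous}. Let $M$ be the Borel set of $(\Gamma,\rho)$-invariant probability measures concentrating on $X_1 \cap C$ for some component $C$. We will show that every component is $M$-thin. Proposition \ref{p:thin} then yields a large invariant Borel set that is null for all measures in $M$, and Theorem \ref{t:GS} ensures that its intersection with $X_1$ is $\rho$-negligible.

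Suppose, towards a contradiction, that $C$ is not $M$-thin, and set $Y = X_1 \cap C$. Fix a topological embedding $e \colon Y \to [0,1]^\N$. The closure of the image of $y \mapsto (e(\delta y), \rho(\gamma,\delta y))_{\gamma,\delta \in \Gamma}$ is a metrizable compactification $Z$ of $Y$. The action of $\Gamma$ extends continuously to $Z$, as do the functions $\rho(\gamma,\cdot)$, now with values in $[0,\infty]$. Closures will be taken in $Z$.

Let $V$ witness that $G$ is locally SIN. Fix a basis $(W_n)_{n \in \N}$ of symmetric open identity neighborhoods such that $W_0^2 \subseteq V$ and $vW_{n+1}v^{-1}W_{n+1} \subseteq W_n$ for all $v \in V$. We claim that there exists $x \in Y$ such that, for all $n \in \N$,
\begin{equation} \label{e:generic}
c_n := \inf_O \sup_{\mu \in M} \mu(W_nO) > 0 \qquad \text{and} \qquad \bigcap_O \overline{W_nO} = \overline{W_nx},
\end{equation}
where $O$ ranges over the open neighborhoods of $x$ in $Y$. For each $n$, the first condition fails only on a nowhere dense set, as $C$ is not $M$-thin. The second holds if $x$ is not on the boundary in $Y$ of any of the open sets $W_n(U \cap Y)$, where $U$ ranges over a countable basis for $Z$. Indeed, if such a $U$ meets every $W_nO$, then $x$ is in the closure of $W_n(U \cap Y)$, thus in this set, so $U$ meets $W_nx$. This proves the claim. By discarding finitely many $W_n$ and considering only sufficiently small $O$, we can assume that $\rho \ge 1/2$ on $W_0 \times W_0O$.

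\begin{lemma}
The set $\overline{W_0x}$ is contained in $Gx$.
\end{lemma}

\begin{proof}
Consider the finite sets $F \subseteq \Gamma \cap W_n$ such that, for some $O$, the sets $wW_{n+2}O$ with $w \in F$ are pairwise disjoint. As $\mu(wW_{n+2}O) \ge \mu(W_{n+2}O)/2$ for all $\mu \in M$, each such $F$ has at most $2/c_{n+2}$ elements. Let $F_n$ be one of maximal size.

If $u \in \Gamma \cap W_n$, then there is a single $w \in F_n$ such that $uW_{n+2}O$ meets $wW_{n+2}O$ for all $O$. Set $v = w^{-1}u \in V$. For all $O$, the set $vO$ then meets $vW_{n+2}v^{-1}W_{n+2}O \subseteq W_{n+1}O$, so $vx \in \overline{W_{n+1}x}$ by \eqref{e:generic}. As $F_n$ is finite and $\Gamma$ is dense, it follows that $\overline{W_nx} \subseteq F_n\overline{W_{n+1}x}$.

We now argue as in the proof of the open mapping theorem. Given $z \in \overline{W_0x}$, recursively choose $w_n \in F_n$ so that $z \in \overline{g_nW_{n+1}x}$, where $g_n = w_0 \cdots w_n$. If $m > n \ge 1$, then $g_n \in W_0^2 \subseteq V$ and $g_n^{-1}g_m \in W_n$, so $g_mg_n^{-1} \in W_{n-1}$. The sequence $(g_n)_{n \in \N}$ is therefore both left and right Cauchy, so it converges to some $g \in G$. Every neighborhood of $gx$ contains $g_nW_{n+1}x$ for all large $n$, thus $z = gx$.
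\end{proof}

Fix a decreasing neighborhood basis $(O_k)_{k \in \N}$ at $x$, and $\mu_k \in M$ with $\mu_k(W_0O_k) \ge c_0/2$. These measures concentrate on $Y$. Let $\mu$ be a weak limit point on $Z$. Then $\mu(\overline{W_0O_k}) \ge c_0/2$ for all $k$, so $\mu(\overline{W_0x}) > 0$ by \eqref{e:generic}. For $\gamma \in \Gamma$, the identity
\[
\int f(z)\rho(\gamma,z) \, d\mu_k(z) = \int f(\gamma^{-1}z) \, d\mu_k(z)
\]
passes to the limit whenever $f$ is continuous and its support lies in the open set on which $\rho(\gamma,\cdot)$ is finite. So the restriction $\nu$ of $\mu$ to the $\sigma$-compact set $Gx = \Gamma\overline{W_0x}$ is non-zero and $(\Gamma,\rho)$-invariant.

Given $g \in G$, fix $\gamma_n \in \Gamma$ converging to $g$. By Fatou's lemma,
\[
\int f(gy)\rho(g,y) \, d\nu(y) \le \liminf_n \int f(\gamma_ny)\rho(\gamma_n,y) \, d\nu(y) = \int f \, d\nu
\]
for all bounded continuous $f \ge 0$ on $Y$. Hence $T_g\nu \le \nu$ for all $g$, so $\nu = T_gT_{g^{-1}}\nu \le T_g\nu \le \nu$. This contradicts the fact that $Gx$ is $\rho$-negligible.
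\end{proof}

\section{Isometry groups} \label{s:isometry}

Kwiatkowska--Solecki showed that a Polish group $G$ is an lc-isometry group if and only if every identity neighborhood contains a closed subgroup $H$ such that $G/H$ is locally compact and the normalizer of $H$ is open (see \cite[Theorem 1.2]{KS11}). As in their work, we combine this with the Gleason--Yamabe theorem: every identity neighborhood of a locally compact group contains a compact subgroup $K$ that is normal in an open subgroup $L$ for which $L/K$ is a Lie group (see \cite{Tao14}).

\begin{proposition} \label{p:structure}
Suppose that $G$ is an lc-isometry group. Then there are decreasing sequences of open subgroups $N_n$ and closed subgroups $H_n \trianglelefteq N_n$ such that:
\begin{enumerate}
\item Each $N_n/H_n$ is locally compact.
\item Every identity neighborhood, and every conjugate of each $H_m$, contains some $H_n$. Every open subgroup contains some $N_n$.
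\item The image of $G$ in the symmetric group of the countable set $I = \bigsqcup_n G/N_n$ is closed.
\end{enumerate}
\end{proposition}

\begin{proof}
By the two theorems just quoted, every identity neighborhood contains a closed subgroup $H$ that is normal in an open subgroup $N$ for which $N/H$ is a Lie group. By shrinking $N$, we can make $N/H$ connected, in which case every open subgroup containing $H$ contains $N$. As Lie groups have no small subgroups, there is an identity neighborhood in $G$ all of whose subgroups lie in $H$. So we can choose such pairs $(H_n,N_n)$ with $H_n$ decreasing and tending to the identity. The groups $N_n$ then decrease, and (1) and (2) hold.

The group $N_\infty = \bigcap_n N_n$ is the intersection of all open subgroups, so it is normal. As $N_{n+1}H_n$ is an open subgroup containing $H_n$, it is equal to $N_n$. Given $g_n \in N_n$, we can therefore choose $g_{m+1} \in N_{m+1} \cap g_mH_m$ for all $m \ge n$. Then $g_k \in g_mH_m = H_mg_m$ for all $k \ge m$. So the sequence is left and right Cauchy, and converges to a point of $N_\infty \cap g_nH_n$. Hence $N_n = H_nN_\infty$, so the groups $N_n/N_\infty$ form a neighborhood basis at the identity of $G/N_\infty$. The latter Polish group therefore embeds topologically into $\Sym(I)$, so its image is closed.
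\end{proof}

Given an action of $G$ on a countable set $I$, let $G_A$ denote the pointwise stabilizer of a finite set $A \subseteq I$. We write unions of finite sets and points by juxtaposition. An \emph{invariant closure operator} assigns a set $\cl(A) \subseteq I$ to each finite set $A \subseteq I$, in such a way that $A \subseteq \cl(A)$, $\cl(gA) = g\cl(A)$, and $B \subseteq \cl(A)$ implies $\cl(B) \subseteq \cl(A)$.

The next fact is essentially due to Allison \cite{All23}, whose coloring argument extends those of Hjorth and Baldwin--Friedman--Koerwien--Laskowski. We include a proof of the form that we need.

\begin{proposition}[Allison] \label{p:Allison}
Suppose that $G$ acts continuously on a countable discrete set $I$ with closed image in $\Sym(I)$, and $\cl$ is an invariant closure operator such that, for all $a \in I$ and finite $B, C \subseteq I$:
\begin{itemize}
\item[$(\dagger)$] If there is a semigroup $S$ with $S \cup S^{-1} = G_C$ and $Sa \subseteq \cl(B)$, then $a \in \cl(C)$.
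\end{itemize}
Then $\cl(\emptyset) = I$ or $G$ involves $S_\infty$.
\end{proposition}

\begin{proof}
We can assume that $G \le \Sym(I)$. Write $A \perp_C B$ if both $A \cap \cl(BC)$ and $B \cap \cl(AC)$ are contained in $\cl(C)$.

\begin{lemma} \label{l:disjoint}
For all finite $A, B, C \subseteq I$, there exists $g \in G_C$ such that $gA \perp_C B$.
\end{lemma}

\begin{proof}
Consider the $G_C$-invariant quasi-order given by $u \le v \iff u \in \cl(Cv)$. We first show that if $a, b \notin \cl(C)$, then some point of $G_Ca$ is incomparable with $b$. Otherwise, every point of $G_Ca$ is comparable with every point of $G_Cb$. Applying $(\dagger)$ to the semigroup $\{g \in G_C \mid ga \le a\}$, we obtain $a' \in G_Ca$ incomparable with $a$. Applying it to $G_C$, we obtain $b' \in G_Cb$ with $b' \not\le a$, so $a \le b'$. Every $a'' \in G_{Ca}a'$ is incomparable with $a$, so $b' \not\le a''$, thus $a'' \le b'$. Then $(\dagger)$ yields that $a' \in \cl(Ca)$, a contradiction.

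We now proceed by induction on $|A \setminus \cl(C)| + |B \setminus \cl(C)|$, the case that either term is zero being trivial. Suppose that $B \not\subseteq \cl(Cb)$ for some $b \in B \setminus \cl(C)$, and set $B_0 = B \cap \cl(Cb)$. The induction hypothesis yields $g \in G_C$ with $gA \perp_C B_0$, and then $h \in G_{CB_0}$ with $hgA \perp_{CB_0} B$. As $hgA \perp_C B_0$ and $B \cap \cl(CB_0) = B_0$, it follows that $hgA \perp_C B$.

By symmetry, we can therefore assume that the points of $A \setminus \cl(C)$ are all equivalent in the quasi-order, as are those of $B \setminus \cl(C)$. This case follows from the first paragraph.
\end{proof}

A \emph{condition} is a pair $(A,c)$, where $A \subseteq I$ is finite and $c \colon \cl(A) \to \N$ vanishes off $A \setminus \cl(\emptyset)$. Order the countable set of conditions by coordinatewise inclusion. Note that $G$ acts on it, and $G_A$ fixes $(A,c)$. If $(A,c)$ and $(B,d)$ extend $(C,e)$ and $A \perp_C B$, then $c$ and $d$ both vanish on $(\cl(A) \cap \cl(B)) \setminus \cl(C)$. So extending $c \cup d$ by zero yields a common extension.

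Call an increasing sequence of conditions $p_n = (A_n,c_n)$ \emph{generic} if $A_0 = \emptyset$, $\bigcup_n A_n = I$, and whenever $q \ge p_n$, there are $g \in G_{A_n}$ and $m > n$ with $gq \le p_m$. Such sequences exist by Lemma \ref{l:disjoint} and bookkeeping. Suppose that $(p_n)$ and $(q_n)$ are generic and $gp_n \le q_m$. Applying genericity to $g^{-1}q_m$, we obtain $n' > n$ and $g' \in G$, agreeing with $g$ on $A_n$, such that $q_m \le g'p_{n'}$. Starting from $p_0 = q_0$ and alternating the roles of the sequences, we obtain elements of $G$ that converge pointwise, together with their inverses. Their limit is in $G$, and carries the coloring $y = \bigcup_n c_n$ of the first sequence to that of the second.

If $\cl(\emptyset) \neq I$, then genericity ensures that $y$ takes every positive value. Permuting the positive values preserves genericity, so every such permutation is induced by an element of $G$. The elements of $G$ that preserve $y^{-1}(0)$ and permute the other fibers of $y$ therefore form a closed subgroup that maps continuously onto $\Sym(\N \setminus \{0\})$.
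\end{proof}

\section{Almost invariant sets} \label{s:almost}

We say that a function $f$ is \emph{$\mu$-almost invariant} if, for each $g \in G$, we have $f(gx) = f(x)$ for $\mu$-almost all $x$. We begin with a classical observation.

\begin{proposition} \label{p:Haar}
Suppose that $N \action X$ is a Borel action of a Polish group, $H \trianglelefteq N$ is closed, $N/H$ is locally compact, and $u$ is an $H$-invariant bounded Borel function. Then there is an $N$-invariant bounded Borel function that agrees with $u$ $\nu$-almost everywhere, for every finite measure $\nu$ such that $u$ is $\nu$-almost $N$-invariant.
\end{proposition}

\begin{proof}
Send $x$ to the essential supremum of $gH \mapsto u(gx)$ with respect to Haar measure, and apply Fubini's theorem.
\end{proof}

The following fact is the only place where we use the assumption that $S_\infty$ is not involved.

\begin{proposition} \label{p:expectation}
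Suppose that $G$ is an lc-isometry group that does not involve $S_\infty$, $X$ is a standard Borel space, $G \action X$ is Borel, and $f$ is a bounded Borel function on $X$. Then there is an invariant bounded Borel function that, for every invariant probability measure $\mu$, represents the orthogonal projection of $f$ onto the $G$-fixed vectors of $L^2(\mu)$.
\end{proposition}

\begin{proof}
We can assume that the action is continuous and has an invariant probability measure. In this proof, ``almost everywhere'' refers to all such measures simultaneously. Write $(gf)(x) = f(g^{-1}x)$.

For each open subgroup $V$, apply Theorem \ref{t:GS} to $\Gamma \cap V$ and the constant cocycle to obtain $\phi_V$, and set $E_Vf(x) = \int f \, d\phi_V(x)$. As $G$ acts continuously on each $L^2(\mu)$, the operator $E_V$ induces the projection onto the $V$-fixed vectors. It preserves bounded almost-everywhere convergence, and if $W \le V$, then $E_VE_Wf = E_WE_Vf = E_Vf$ almost everywhere.

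Let $\calB_V$ be the vector space of bounded Borel functions that agree almost everywhere with a $V$-invariant Borel function. It is closed under bounded almost-everywhere limits. We must show that $E_Gf \in \calB_G$.

Suppose that $S$ is a semigroup with $S \cup S^{-1} = V$. Set $P = \sum_{s \in S \cap \Gamma} p_s s$, where the weights $p_s$ are positive and sum to one. By strict convexity, every $P$-fixed vector of $L^2(\mu)$ is fixed by $S \cap \Gamma$, and therefore by $V$. So the Dunford--Schwartz ergodic theorem ensures that
\begin{equation} \label{e:averages}
\frac{1}{m} \sum_{k=1}^m P^kf \to E_Vf \quad \text{almost everywhere.}
\end{equation}

\begin{lemma} \label{l:semigroup}
Suppose that $W \le V$ are open subgroups, $S$ is a semigroup with $S \cup S^{-1} = V$, and $E_W(sf) \in \calB_W$ for all $s \in S$. Then $E_Vf \in \calB_V$.
\end{lemma}

\begin{proof}
The averages in \eqref{e:averages} are countable convex combinations of the functions $sf$ with $s \in S$. Applying $E_W$, we see that $E_Vf$ agrees almost everywhere with a $W$-invariant bounded Borel function $u$. As $V = W(\Gamma \cap V)$, the function $x \mapsto \sup_{v \in V} u(vx) = \sup_{\gamma \in \Gamma \cap V} u(\gamma x)$ is Borel, $V$-invariant, and almost everywhere equal to $E_Vf$.
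\end{proof}

Fix $H_n$, $N_n$, and $I$ as in Proposition \ref{p:structure}, and abbreviate $E_{G_A}$ and $\calB_{G_A}$ by $E_A$ and $\calB_A$. Define
\[
b \in \cl(A) \iff E_{A'}(\calB_{A'b}) \subseteq \calB_{A'} \text{ for all finite } A' \supseteq A.
\]
Clearly $\cl$ is monotone and equivariant, and $A \subseteq \cl(A)$. Suppose that $B \subseteq \cl(A)$, $c \in \cl(B)$, $A' \supseteq A$, and $u \in \calB_{A'c}$. Then $E_{A'B}u \in \calB_{A'B}$. Removing the points of $B$ one at a time, using that they lie in $\cl(A)$, we obtain that $E_{A'}u \in \calB_{A'}$. So $\cl$ is an invariant closure operator.

To verify $(\dagger)$, suppose that $S \cup S^{-1} = G_C$, $Sa \subseteq \cl(B)$, $C' \supseteq C$, and $u \in \calB_{C'a}$. If $s \in S \cap G_{C'}$, then $su \in \calB_{C' \cup \{sa\}}$, so $E_{C'B}(su) \in \calB_{C'B}$. Lemma \ref{l:semigroup} therefore yields that $E_{C'}u \in \calB_{C'}$, as required.

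Proposition \ref{p:Allison} now implies that $\cl(\emptyset) = I$. In particular, $E_G(\calB_{N_n}) \subseteq \calB_G$ for all $n$.

Suppose that $f$ is $H_n$-invariant. By normality, so are the averages in \eqref{e:averages} for $S = V = N_n$, and so is their limit superior. Proposition \ref{p:Haar} then ensures that $E_{N_n}f \in \calB_{N_n}$, thus $E_Gf \in \calB_G$.

Every bounded continuous function $f$ is the pointwise limit of the $H_n$-invariant lower semicontinuous functions $x \mapsto \sup_{h \in H_n} f(hx)$. So the class of $f$ for which $E_Gf \in \calB_G$ contains the bounded continuous functions. As it is closed under bounded pointwise limits, it contains all bounded Borel functions.
\end{proof}

We next pass to quasi-invariant measures. An action of a Polish group by homeomorphisms of a separable metrizable space is continuous if its orbit maps are Borel (see \cite[9.16]{Kec95}). So if $\mu$ is a quasi-invariant probability measure, then $g \mapsto g_*\nu$ is continuous in the total variation norm for all finite $\nu \ll \mu$. In particular, $\Gamma$-invariant Borel functions are $\mu$-almost $G$-invariant. The following approximation is in the spirit of \cite{KS11}, and the convexity argument is used similarly in \cite{HL24}.

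\begin{proposition} \label{p:approximation}
Suppose that $G \action X$ is a Borel action of an lc-isometry group, the groups $H_n$ are as in Proposition \ref{p:structure}, and $\mu$ is a quasi-invariant probability measure. Then $\mu$ is a norm limit of $H_n$-invariant finite measures $\nu_n \ll \mu$.
\end{proposition}

\begin{proof}
Let $\kappa(g)\xi = (dg_*\mu/d\mu)^{1/2}\,(\xi \circ g^{-1})$ be the Koopman representation on real $L^2(\mu)$. The element $\xi_n$ of least norm in the closed convex hull of $\kappa(H_n)1$ is $H_n$-fixed. As $\|\kappa(g)1 - 1\|_2^2 \le \|g_*\mu - \mu\|$, we have $\xi_n \to 1$. Set $\nu_n = \xi_n^2\mu$.
\end{proof}

\begin{theorem} \label{t:almost}
Suppose that $G$ is an lc-isometry group that does not involve $S_\infty$, $G \action X$ is Borel, and $f \colon X \to Z$ is a Borel function between standard Borel spaces. Then there is an invariant Borel function that agrees with $f$ $\mu$-almost everywhere, for every quasi-invariant probability measure $\mu$ such that $f$ is $\mu$-almost invariant.
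\end{theorem}

\begin{proof}
By embedding $Z$ into $2^\N$, we can assume that $Z = \{0,1\}$. For $n \in \N$ and $\gamma \in \Gamma$, set $H = H_n \cap \gamma H_n\gamma^{-1}$ and $N = N_n \cap \gamma N_n\gamma^{-1}$. For large $k$, there is a continuous open homomorphism $N_k/H_k \to N/H$, so $N/H$ is locally compact. Apply Proposition \ref{p:expectation} to $H$ and $f$ to obtain an $H$-invariant function $u$. Then apply Proposition \ref{p:Haar} to $u$ to obtain an $N$-invariant function $f_{n,\gamma}$.

Suppose that $\mu$ is as in the theorem, and $\nu \ll \mu$ is finite and $H$-invariant. Then $u = f$ $\nu$-almost everywhere. The same holds for $g_*\nu$ whenever $g \in N$, so $u$ is $\nu$-almost $N$-invariant. Hence $f_{n,\gamma} = f$ $\nu$-almost everywhere. If $\nu$ is $H_m$-invariant for some $m \le n$, then this applies to both $\nu$ and $\gamma_*\nu$. By Proposition \ref{p:approximation}, the Borel set
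\[
X' = \{x \in X \mid \exists m \in \N \ \forall n \ge m \ \forall \gamma \in \Gamma \ f_{n,\gamma}(x) = f_{n,\gamma}(\gamma x) = f(x)\}
\]
is therefore $\mu$-conull.

Suppose that $x$ and $gx$ are in $X'$. Fix $n$ that is sufficiently large for both points, and $\gamma \in \Gamma \cap N_ng \cap gN_n$. Then $g\gamma^{-1} \in N_n \cap \gamma N_n\gamma^{-1}$, so
\[
f(gx) = f_{n,\gamma}(gx) = f_{n,\gamma}(\gamma x) = f(x).
\]
The two invariant analytic sets $G(X' \cap f^{-1}(i))$ are therefore disjoint. Separate them by a Borel set $A$ containing the one with $i = 1$. The characteristic function of $A^*$ is as desired.
\end{proof}

As $\rho$ is merely Borel, we must also check that $\rho$-invariance survives disintegration.

\begin{proposition} \label{p:fibers}
Suppose that $G$ is an lc-isometry group, $X$ is a Polish space, $G \action X$ is continuous, $\rho$ is a Borel cocycle, and $\mu = \int \mu_z \, d(q_*\mu)(z)$ is the disintegration of a $\rho$-invariant probability measure over an invariant Borel function $q \colon X \to 2^\N$. Then almost every $\mu_z$ is $\rho$-invariant.
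\end{proposition}

\begin{proof}
Call a finite measure $\nu$ \emph{$G$-continuous} if $g \mapsto g_*\nu$ is norm continuous. This property passes to norm limits. Suppose that $\nu$ is $H_n$-invariant and $\lambda$ is a probability measure on $N_n/H_n$ that is absolutely continuous with respect to Haar measure. Then $\lambda * \nu = \int g_*\nu \, d\lambda(gH_n)$ is $G$-continuous, since $N_n$ is open and translation is continuous on $L^1(N_n/H_n)$.

Fix $\nu_n = f_n\mu$ as in Proposition \ref{p:approximation}. Choose such measures $\lambda_n$ concentrating so near the identity that the measures $f_n'\mu := \lambda_n * \nu_n$ still converge to $\mu$ in norm. By uniqueness of disintegration, for almost all $z$ the measure $f_n\mu_z$ is invariant under a countable dense subgroup of $H_n$, and thus under $H_n$. Uniqueness also yields that $f_n'\mu_z = \lambda_n * (f_n\mu_z)$ for almost all $z$. As $\int \|f_n'\mu_z - \mu_z\| \, d(q_*\mu)(z) = \|f_n'\mu - \mu\| \to 0$, almost every $\mu_z$ is $G$-continuous.

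Almost every $\mu_z$ is also $(\Gamma,\rho)$-invariant. For such $z$, each $g_*\mu_z$ is a norm limit of measures $\gamma_*\mu_z \ll \mu_z$, so $\mu_z$ is quasi-invariant. The operators $T_g$, acting on densities, therefore give a Borel action of $G$ by homeomorphisms of $L^0(\mu_z)$. This action is continuous, so the stabilizer of $\mu_z$ is closed. It contains $\Gamma$, so it is $G$.
\end{proof}

We can now generalize \cite[Theorem 4.7]{IM21}.

\begin{theorem} \label{t:isometry}
Suppose that $G$ is an lc-isometry group that does not involve $S_\infty$, $X$ is a standard Borel space, $G \action X$ is Borel, and $\rho$ is a Borel cocycle for which every orbit is $\rho$-negligible. Then there is a $\rho$-negligible invariant Borel set $B$ such that $G \action B$ and $G \action X$ have the same recurrence spectrum. If $X$ is Polish and the action is continuous, then $B$ can be taken to be large.
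\end{theorem}

\begin{proof}
It is again enough to prove the last statement, and we can assume that there is a $\rho$-invariant probability measure. The set $X_0$ meets each component in at most one orbit. Disintegrating over the components, Proposition \ref{p:fibers} ensures that it is $\rho$-negligible.

Apply Theorem \ref{t:GS} to $\Gamma$ and $\rho$ to obtain $\phi$, and Theorem \ref{t:almost} to $\phi$ to obtain a $G$-invariant Borel function $\phi'$. By minimality, $\phi'$ takes a single value $\psi(x)$ on a comeager subset of $[x]$. The function $\psi$ is Borel, and $Y = \{x \in X \mid \phi'(x) = \psi(x)\}$ is large and invariant.

Let $M$ be the analytic set of measures $\psi(x)$ that are $(\Gamma,\rho)$-invariant and concentrate on $[x]$. At most one of them concentrates on each component. By Propositions \ref{p:thin} and \ref{p:single}, there is an invariant Borel set $A \subseteq Y$ that is null for all measures in $M$ and comeager in every component disjoint from $X_0$.

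Suppose that $\mu$ is a $\rho$-invariant probability measure. For $\mu$-almost all $x \in A$, the measure $\phi(x)$ is equal to $\psi(x)$ and concentrates on $A \cap [x]$. But then $\phi(x) \in M$, which contradicts the choice of $A$. So $\mu(A) = 0$, and $B = A \cup X_0$ is as desired.
\end{proof}

\section{The infinite symmetric group} \label{s:symmetric}

Let $\calF_\infty$ be the family of sets $S \subseteq S_\infty$ such that, for every $a \in \N$, the transposition $(a\ b)$ is in $S$ for infinitely many $b$. The following is a dynamical form of the theorem of Ackerman--Freer--Patel \cite{AFP17} that a countable infinitary theory admits an invariant measure if and only if it has a completion, in a countable fragment, with trivial definable closure. We give a direct proof. The idea of sampling from a structure whose points have been duplicated comes from their work and that of Petrov--Vershik \cite{PV10}.

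\begin{theorem} \label{t:symmetric}
Suppose that $X$ is a standard Borel space and $S_\infty \action X$ is Borel. Then there is an invariant probability measure if and only if $\calF_\infty$ is in the recurrence spectrum.
\end{theorem}

\begin{proof}
Set $G = S_\infty$, let $\Gamma$ be the group of finitely supported permutations, and assume that the action is continuous. Then $\Gamma$-invariant probability measures are $G$-invariant. Say that a set $U$ is \emph{supported} on a finite set $A \subseteq \N$ if it is $G_A$-invariant. In this case, for each injection $s \colon A \to \N$, let $sU$ denote $gU$ for any $g \in G$ extending $s$. The supported open sets form a basis.

If there is an invariant probability measure, then there is one concentrating on a component $C$. Suppose that $U \subseteq C$ is non-empty, open, and supported on $A$, and that $a \in A$. By minimality, $U$ has positive measure. So there are arbitrarily large distinct $b, b' \notin A$ for which $(a\ b)U$ meets $(a\ b')U$. As $(a\ b)(a\ b')$ agrees with $(a\ b')$ on $A$, it follows that $(a\ b') \in \Delta(U)$. By Theorem \ref{t:IM}, $\calF_\infty$ is in the recurrence spectrum.

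Conversely, fix a component $C$ such that $\Delta(U) \in \calF_\infty$ for all non-empty open $U \subseteq C$, and a countable invariant basis $\calU$ for $C$ consisting of supported sets. Removing their boundaries leaves an invariant dense $G_\delta$ set $C'$, which embeds equivariantly and homeomorphically into $2^\calU$. Let $Z$ be its closure there. Every clopen subset of $Z$ is supported. Recurrence and conjugation by $G_A$ yield the following:
\begin{itemize}
\item[$(*)$] If $U \subseteq Z$ is non-empty, open, and supported on $A$, then $U$ meets $(a\ b)U$ for all $a \in A$ and $b \notin A$.
\end{itemize}
Given $i \colon \N \to \N$ and $x, z \in Z$, call $z$ an \emph{$i$-copy} of $x$ if $z \in U \iff x \in (i \res A)U$ whenever $i \res A$ is injective and $U$ is a clopen set supported on $A$.

\begin{lemma}
Every $x \in Z$ has an $i$-copy for all $i \colon \N \to \N$.
\end{lemma}

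\begin{proof}
By compactness, it is enough to show that finitely many clopen sets $U_j$ have a common point if they are supported on subsets $A_j$ of a finite set $D$, each $i \res A_j$ is injective, and $x \in (i \res A_j)U_j$. We proceed by induction on $|D|$. If $i \res D$ extends to some $g \in G$, then $g^{-1}x$ is a common point. Otherwise, fix distinct $a, b \in D$ with $i(a) = i(b)$. Whenever $b \in A_j$, replace $U_j$ and $A_j$ with their images under $(a\ b)$. The resulting sets satisfy the hypotheses for $D \setminus \{b\}$, so their intersection $U$ is non-empty. Then $U \cap (a\ b)U$ is non-empty by $(*)$, and is contained in each of the original sets.
\end{proof}

Fix a probability measure $p$ on $\N$ with full support. The set of pairs $(i,z)$ such that $z$ is an $i$-copy of $x$ is closed, is invariant under the diagonal action, and has non-empty compact vertical sections. So it carries a probability measure with first marginal $p^\N$. The averages of this measure over the groups $\Sym(n)$ are tight, and any limit point is an invariant measure of the same kind. Let $\mu_{x,p}$ be the second marginal of such a limit point. In particular, the compact space $P$ of invariant probability measures on $Z$ is non-empty.

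\begin{lemma}
Suppose that $O \subseteq Z$ is a supported dense open set. Then $\mu(O) = 1$ for comeagerly many $\mu \in P$.
\end{lemma}

\begin{proof}
Fix $\mu \in P$, finitely many clopen sets $U_j$, and $\delta > 0$. As $\nu \mapsto \nu(O)$ is lower semicontinuous, it is enough to find $\nu \in P$ with $\nu(O) \ge 1 - \delta$ and $|\nu(U_j) - \mu(U_j)| \le 3\delta$ for all $j$. Fix $A$ supporting $O$ and every $U_j$, and choose $p$ so that $i \res A$ is injective with $p^\N$-probability at least $1 - \delta$. As $O$ has only countably many translates, $O' = \bigcap_{g \in G} gO$ is dense.

Suppose that $x \in O'$, that $i$ is surjective and injective on $A$, and that $z$ is an $i$-copy of $x$. Extend $i \res A$ to $g \in G$, and fix a clopen neighborhood $U \subseteq O$ of $g^{-1}x$, supported on some $A' \supseteq A$. As $i$ is surjective, there exists $h \in G_A$ such that $i \circ h$ agrees with $g$ on $A'$. Then $x \in gU = (i \res hA')hU$, so $z \in hU \subseteq O$. Hence $\mu_{x,p}(O) \ge 1 - \delta$ for all $x \in O'$.

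The function $u_j(x) = p^A(\{s \in \N^A \mid s \text{ is injective and } x \in sU_j\})$ is continuous. It is within $\delta$ of $\mu_{x,p}(U_j)$, and its $\mu$-integral is within $\delta$ of $\mu(U_j)$. Choose a finitely supported probability measure $\lambda$ on $O'$ such that $|\int u_j \, d\lambda - \int u_j \, d\mu| \le \delta$ for all $j$, and set $\nu = \int \mu_{x,p} \, d\lambda(x)$.
\end{proof}

Write $Z \setminus C'$ as a union of closed nowhere dense sets $K_n$. If $z \notin C'$, then the Baire category theorem in $G$ yields $n \in \N$, $\gamma \in \Gamma$, and a finite set $A$ with $\gamma G_Az \subseteq K_n$. So $C'$ contains the intersection of the countably many supported dense open sets $G_A\gamma^{-1}(Z \setminus K_n)$. Hence comeagerly many $\mu \in P$ concentrate on $C'$.
\end{proof}

We can now establish the promised characterization.

\begin{theorem} \label{t:dichotomy}
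Suppose that $G$ is an lc-isometry group. Then the following are equivalent, where $H \action X$ ranges over all Borel actions of closed subgroups of $G$ on standard Borel spaces:
\begin{enumerate}
\item The group $G$ does not involve $S_\infty$.
\item If $\rho$ is a Borel cocycle for which every orbit is $\rho$-negligible, then $H \action X$ has the same recurrence spectrum as its restriction to some $\rho$-negligible invariant Borel set.
\item Condition (2) holds for the constant cocycle.
\item If $\mu$ is a quasi-invariant probability measure, then every $\mu$-almost invariant Borel set agrees $\mu$-almost everywhere with an invariant Borel set.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorems \ref{t:isometry} and \ref{t:almost} yield $(1) \Rightarrow (2)$ and $(1) \Rightarrow (4)$, and $(2) \Rightarrow (3)$ is trivial. Suppose that (1) fails, fix a closed subgroup $H$ with a continuous epimorphism $\pi \colon H \to S_\infty$, and view actions of $S_\infty$ as actions of $H$. The average of two distinct non-atomic Bernoulli measures on $2^\N$ violates (4).

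Let $X$ be the space of injective sequences in $[0,1]$, on which $S_\infty$ acts by permuting coordinates. Every orbit is negligible, as the position of a given entry defines an equivariant map from the orbit to $\N$. The product of Lebesgue measures is invariant, so by Theorem \ref{t:symmetric}, the family $\{S \subseteq H \mid \pi(S) \in \calF_\infty\}$ is in the recurrence spectrum of $H \action X$. By the same theorem, it is not in that of any negligible invariant Borel set. So (3) fails.
\end{proof}

\section{Two counterexamples} \label{s:examples}

We first show that completeness of the group cannot replace the hypothesis of Theorem \ref{t:sin}. Fix $\alpha, \beta \in \T$ generating a free abelian subgroup $\Lambda$ of rank two.

\begin{theorem}
There are a cli Polish group $G$, a set $S \subseteq G$, and a Borel action of $G$ on a standard Borel space $X$ such that every orbit is negligible, $\calF_S$ is in the recurrence spectrum, and every invariant Borel set whose recurrence spectrum contains $\calF_S$ carries an invariant probability measure.
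\end{theorem}

\begin{proof}
Set $\ell(n) = \log\log\log(n+16)$, and note that $\ell(n^r) - \ell(n) \to 0$ for all $r \ge 1$. Let $K$ be the group of $g \in S_\infty$ with $\ell(gn) - \ell(n) \to 0$, and set $\|g\| = \sup_n |\ell(gn) - \ell(n)|$. If $\|h\|$ is sufficiently small, then $h$ fixes all $n < N$, in which case $\|ghg^{-1}\| \le \|h\| + 2\sup_{n \ge N} |\ell(gn) - \ell(n)|$. So the right-invariant metric $\|gh^{-1}\|$ induces a group topology, finer than that of pointwise convergence. It is separable, as $g \mapsto \ell \circ g - \ell$ is an isometry into $c_0$. If $(g_k)$ is Cauchy, then each $g_k(n)$ is eventually constant and each $g_k^{-1}(n)$ is bounded, so the pointwise limit is a permutation and a limit in $K$. Hence $K$ is a cli Polish group.

Let $p$ be the probability measure on $\Z$ proportional to $(1+|m|)^{-2}$.

\begin{lemma}
There is a $p^\N$-conull $K$-orbit $Y \subseteq \Z^\N$ that is closed under the addition of constants.
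\end{lemma}

\begin{proof}
If $y \in \Z^\N$ takes every value infinitely often, let $t_y(m,k)$ be the $k$th element of $y^{-1}(m)$, so that $t_y \colon \Z \times \N \to \N$ is a bijection. Let $Y'$ be the set of such $y$ for which $\ell(t_y(m,k)) - \ell(|m|+k) \to 0$ as $|m|+k \to \infty$. It is closed under the addition of constants. It lies in a single orbit $Y$, as $t_{y'} \circ t_y^{-1} \in K$ for all $y, y' \in Y'$.

By the Borel--Cantelli lemma, almost every $y$ satisfies $|y(n)| \le n^2$ for all large $n$, and takes every value in $[-r,r]$ on $[r^4,(r+1)^4)$ for all large $r$. It follows that $|m|+k \le t_y(m,k)^3$ and $t_y(m,k) \le (|m|+k)^5$ for all but finitely many $(m,k)$, so $y \in Y'$.
\end{proof}

The group $G = K^\Z \rtimes \Z$ is cli, as it has an open cli subgroup. It acts on $\T^{\Z \times \N}$ by permuting coordinates, with the generator $\tau$ of $\Z$ acting by $(\tau x)(j,n) = x(j+1,n)$. Let $X$ be the invariant Borel set of points of the form
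\[
x(j,n) = \omega + j\alpha + y_j(n)\beta, \qquad \text{where } \omega \in \T \text{ and } y_j \in Y,
\]
and set $\pi(x) = x(0,0)$. By the lemma, for all $x, x' \in X$ and $j \in \Z$,
\begin{equation} \label{e:orbits}
x' \in K^\Z\tau^jx \iff \pi(x') \in \pi(x) + j\alpha + \Z\beta.
\end{equation}
Each orbit is therefore the disjoint union of the $\tau^j$-translates of a $K^\Z$-orbit, so it is negligible.

Set $S = K^\Z\tau$. If $A \subseteq X$ is a $\sigma$-complete Borel set, then $\pi(A)$ is analytic and non-meager. So $\pi(A) + \Z\beta$ is comeager, and meets its translate by $\alpha$. By \eqref{e:orbits}, $A$ meets $SA$. Hence $\calF_S$ is in the recurrence spectrum.

Suppose now that $B \subseteq X$ is an invariant Borel set whose recurrence spectrum contains $\calF_S$. Then $B = \pi^{-1}(\Omega)$ for a $\Lambda$-invariant set $\Omega \subseteq \T$, which is Borel as it is analytic and co-analytic. Each $x \in X$ takes every value in $\pi(x) + \Lambda$, so preimages of $\sigma$-complete subsets of $\Omega$ are $\sigma$-complete in $B$. Theorem \ref{t:IM} therefore ensures that $\calF_{\alpha + \Z\beta}$ is in the recurrence spectrum of $\Lambda \action \Omega$. After a change of topology, it also yields a component $C$ of $\Omega$ such that $\Delta(U)$ meets $\alpha + \Z\beta$ for all non-empty open $U \subseteq C$. As $\gamma + \Delta(U \cap (U + \gamma)) \subseteq \Delta(U)$, induction shows that $\Delta(U)$ meets $k\alpha + \Z\beta$ for all $k \ge 1$.

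Fix a compatible complete metric on $C$. Recursively choose non-empty open sets $O_n \subseteq C$ and $\gamma_n \in 2^n\alpha + \Z\beta$ such that $\overline{O_{n+1}} \subseteq O_n \cap (O_n - \gamma_n)$ and each set $O_{n+1} + \sum_{i \le n} c_i\gamma_i$, with $c_i \in \{0,1\}$, has diameter at most $2^{-n}$. For $c \in 2^\N$, let $\theta(c)$ be the unique point of $\bigcap_n (O_n + \sum_{i<n} c_i\gamma_i)$.

Let $\sigma$ be the odometer on $2^\N$. If $c$ is not eventually constant and $n$ is the position of its first zero, then
\[
\theta(\sigma c) - \theta(c) = \gamma_n - \sum_{i<n} \gamma_i \in \alpha + \Z\beta.
\]
Choose $c$ uniformly and each $y_j$ according to $p^\N$, all independently. The point $x(j,n) = \theta(\sigma^jc) + y_j(n)\beta$ is then almost surely in $B$, and its distribution is invariant under both $K^\Z$ and $\tau$.
\end{proof}

Finally, we show that the continuity assumption on the cocycle in Theorem \ref{t:sin} cannot be dropped. Let $\Ezero$ denote eventual equality on $2^\N$.

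\begin{theorem}
There are a tsi Polish group $G$, a set $S \subseteq G$, a continuous action of $G$ on a compact metrizable space $X$, and a Borel cocycle $\rho$ such that every orbit is $\rho$-negligible, $\calF_S$ is in the recurrence spectrum, and every invariant Borel set whose recurrence spectrum contains $\calF_S$ carries a $\rho$-invariant probability measure.
\end{theorem}

\begin{proof}
Fix sets $W_n$ of size $2^n$. Let $K$ be the group of $g \in \prod_n \Sym(2 \times W_n)$ with $\sum_n 2^{-n}|\supp g_n| < \infty$. This sum is a conjugation-invariant norm making $K$ a tsi Polish group. As $K$ contains all sequences of transpositions, it acts transitively on $Y = \prod_n (2 \times W_n) = 2^\N \times W$, where $W = \prod_n W_n$.

Let $\lambda$ be the uniform product measure on $W$. For $c \in 2^\N$, the $\sigma$-finite measure $\kappa_c = \sum_{d \mathrel{\Ezero} c} \delta_d \times \lambda$ is preserved by the elements of $K$ with finitely many non-trivial coordinates. Any $g \in K$ agrees with such an element on each of the $g$-invariant sets $\{y \in Y \mid \forall k \ge n \ y_k \notin \supp g_k\}$. The union of these sets is $\kappa_c$-conull by the Borel--Cantelli lemma, so $\kappa_c$ is $K$-invariant.

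Let $G = K \times \Z$ act on $X = Y \times \T$, with $\Z$ acting by rotation through $\alpha$. Set $S = K \times (\Z \setminus \{0\})$. The action is minimal and $\Delta(U)$ meets $S$ for every non-empty open set $U$, so $\calF_S$ is in the recurrence spectrum.

For compact $D \subseteq \T$, set $b_D(\omega) = \sum_{n \in \Z} 2^{-|n|}1_D(\omega + n\alpha)$ if $D \cap (\omega + \Z\alpha)$ is infinite, and $b_D(\omega) = 1$ otherwise. Then $b_D$ is positive and has infinite sum along every orbit of the rotation. Fix a perfect set $P \subseteq 2^\N$ of pairwise $\Ezero$-inequivalent points, and a Borel bijection $c \mapsto D_c$ from $P$ to the space of compact subsets of $\T$. If $d \mathrel{\Ezero} c \in P$, let $k(d)$ be least such that $c$ and $d$ agree from $k(d)$ on, and set
\[
b(d,w,\omega) = 4^{-k(d)}b_{D_c}(\omega).
\]
Set $b = 1$ elsewhere, and define $\rho(g,x) = b(gx)/b(x)$.

If $\mu$ is a $\rho$-invariant probability measure, then $\mu(Y \times (\omega + \Z\alpha))$ is the integral over $Y \times \{\omega\}$ of $\sum_{n \in \Z} \rho((1,n),x) = \infty$. Being finite, it is zero. So every orbit is $\rho$-negligible.

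Suppose that $Y \times \Omega$ is an invariant Borel set whose recurrence spectrum contains $\calF_S$. By Theorem \ref{t:IM}, the rotation has no Borel transversal on $\Omega$. So there is a continuous embedding of $\Ezero$ into its orbit equivalence relation on $\Omega$ (see \cite[Theorem 1.1]{HKL90}). The image of this embedding is $D_c$ for some $c \in P$. The push-forward of the uniform measure on $2^\N$ extends to a rotation-invariant $\sigma$-finite measure $\nu$ on $D_c + \Z\alpha$ (see \cite[Proposition 3.2]{DJK94}). Every orbit that meets $D_c$ does so infinitely often, so
\[
0 < \int b \, d(\kappa_c \times \nu) = 3\sum_{d \mathrel{\Ezero} c} 4^{-k(d)} < \infty.
\]
As $\kappa_c \times \nu$ is invariant, the normalization of $b \cdot (\kappa_c \times \nu)$ is a $\rho$-invariant probability measure on $Y \times \Omega$.
\end{proof}

\begin{thebibliography}{BMT17}

\bibitem[AFP17]{AFP17} N. Ackerman, C. Freer, and R. Patel, \emph{Countable infinitary theories admitting an invariant measure}, arXiv:1710.06128.

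\bibitem[All23]{All23} S. Allison, \emph{Classification strength of Polish groups: involving $S_\infty$}, arXiv:2304.00139.

\bibitem[BK96]{BK96} H. Becker and A. S. Kechris, \emph{The descriptive set theory of Polish group actions}, London Math. Soc. Lecture Note Ser. 232, Cambridge University Press, 1996.

\bibitem[BMT17]{BMT17} I. Ben Yaacov, J. Melleray, and T. Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. 27 (2017).

\bibitem[Buf14]{Buf14} A. I. Bufetov, \emph{Ergodic decomposition for measures quasi-invariant under Borel actions of inductively compact groups}, Sb. Math. 205 (2014), arXiv:1105.0664.

\bibitem[DJK94]{DJK94} R. Dougherty, S. Jackson, and A. S. Kechris, \emph{The structure of hyperfinite Borel equivalence relations}, Trans. Amer. Math. Soc. 341 (1994).

\bibitem[GK03]{GK03} S. Gao and A. S. Kechris, \emph{On the classification of Polish metric spaces up to isometry}, Mem. Amer. Math. Soc. 161 (2003).

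\bibitem[GS00]{GS00} G. Greschonig and K. Schmidt, \emph{Ergodic decomposition of quasi-invariant probability measures}, Colloq. Math. 84/85 (2000).

\bibitem[HKL90]{HKL90} L. A. Harrington, A. S. Kechris, and A. Louveau, \emph{A Glimm--Effros dichotomy for Borel equivalence relations}, J. Amer. Math. Soc. 3 (1990).

\bibitem[HL24]{HL24} F. Hoareau and F. Le Ma\^itre, \emph{Spatial models for boolean actions in the infinite measure-preserving setup}, arXiv:2406.02401.

\bibitem[IM21]{IM21} M. J. Inselmann and B. D. Miller, \emph{Recurrence and the existence of invariant measures}, J. Symb. Log. 86 (2021). Numbering follows the arXiv version of February 2020.

\bibitem[Kec95]{Kec95} A. S. Kechris, \emph{Classical descriptive set theory}, Grad. Texts in Math. 156, Springer, 1995.

\bibitem[KM04]{KM04} A. S. Kechris and B. D. Miller, \emph{Topics in orbit equivalence}, Lecture Notes in Math. 1852, Springer, 2004.

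\bibitem[KS11]{KS11} A. Kwiatkowska and S. Solecki, \emph{Spatial models of Boolean actions and groups of isometries}, Ergodic Theory Dynam. Systems 31 (2011).

\bibitem[PV10]{PV10} F. Petrov and A. Vershik, \emph{Uncountable graphs and invariant measures on the set of universal countable graphs}, Random Structures Algorithms 37 (2010).

\bibitem[Sri79]{Sri79} S. M. Srivastava, \emph{Selection theorems for $G_\delta$-valued multifunctions}, Trans. Amer. Math. Soc. 254 (1979).

\bibitem[Tao14]{Tao14} T. Tao, \emph{Hilbert's fifth problem and related topics}, Grad. Stud. Math. 153, American Mathematical Society, 2014.

\end{thebibliography}

\end{document}
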